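# Starobinsky and Chandrasekhar relations for Teukolsky-like equations in spherically symmetric spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the Teukolsky-like radial equations on a static, spherically symmetric, asymptotically flat background admit a Teukolsky–Starobinsky relation. The result covers the spins $1/2$, $1$, $3/2$, $2$ and any potential analytic at infinity. The relation may have any order and any dependence on the frequency and the multipole. We show that it exists if and only if an explicit identity of order $2|s|$ holds, and that the same condition is necessary for a Chandrasekhar transformation. For the spin-2 equation of Guo, Nakajima and Lin, the allowed backgrounds form a six-parameter family, which excludes the Reissner–Nordström and the standard effective one-body metrics. When $g_{tt}g_{rr}=-1$, both relations exist precisely on a one-parameter deformation of the Schwarzschild metric, which we give in closed form.

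## 1 Introduction

Gravitational waves are often computed by perturbing a background that is not a vacuum solution. Examples are black holes surrounded by matter and the effective one-body (EOB) description of binaries [1]. For the general static spherically symmetric background, Guo, Nakajima and Lin [2] obtained a single Teukolsky-like equation for the spins $0,\pm1/2,\pm1,\pm2$, extending [3, 4]. They also showed that its spin-2 part depends on the gauge. More recent formulations on spherical backgrounds are given in [5, 6].

Much of the usefulness of the vacuum equation [7] comes from two relations. The Teukolsky–Starobinsky (TS) identities [8] connect the spins $s$ and $-s$. The Chandrasekhar transformation [9] leads to an equation of the Regge–Wheeler type. Whether these relations survive on the general background is left as a question in [2].

The known results give sufficient conditions. The TS identities hold for every spin on the Kerr spacetime and on a wider class of type D spacetimes [10], where the radial metric function is a polynomial of degree at most four (see also [11]). Arbey et al. [4] constructed the Chandrasekhar transformation on the general spherical background for the spins $1/2$ and $1$. They noted that the spins $3/2$ and $2$ are much more complicated, and took the spin-2 potential from metric perturbations instead. We do not know of an earlier necessary and sufficient condition.

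In this paper we obtain such a condition for the TS relation. We keep the potential arbitrary, so the result also applies to other choices of the curvature terms and to deformations of the potential in the spirit of [12]. There are two steps. We first construct TS identities on families larger than the polynomial one. We then prove that there are no others, by using the monodromy at $r=\infty$. This monodromy is the renormalized angular momentum of [13], as explained in [14]; here it serves as an obstruction.

The paper is organized as follows. Section 2 puts the radial equation in a normal form. Section 3 constructs the identities spin by spin and states the classification, and section 4 proves that it is complete. Section 5 applies it to the gravitational-wave equation of [2]. Section 6 contains the summary and discussion.

## 2 Background metric and radial equations

We consider
$$
ds^2=\mathcal A\,dt^2-\frac{\mathcal D^2}{\mathcal A}dr^2-r^2(d\theta^2+\sin^2\theta\,d\varphi^2),\tag{2.1}
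$$
where $\mathcal A$ and $\mathcal D$ are analytic in $1/r$ and equal to $1$ at $r=\infty$. For $s\ne0$ the homogeneous radial equation of [2] is
$$
\begin{aligned}
&\frac{1}{\mathcal D(r^2\mathcal A)^s}\frac{d}{dr}\Big[\frac{(r^2\mathcal A)^{s+1}}{\mathcal D}\frac{dR_s}{dr}\Big]
+\Big[\frac{r^2\omega^2}{\mathcal A}+i\omega s\Big(\frac{2r}{\mathcal D}-\frac{r^2\mathcal A_r}{\mathcal A\mathcal D}\Big)+\frac{s(2s+1)r\mathcal A\mathcal D_r}{\mathcal D^3}\\
&\qquad-\frac{(s+1)(2s+1)}{3}\mathcal B+W-(\ell-s)(\ell+s+1)\Big]R_s=0,
\end{aligned}\tag{2.2}
$$
where the subscript $r$ denotes $d/dr$ and
$$
\mathcal B=1-\frac{\mathcal A+2r\mathcal A_r+\frac12r^2\mathcal A_{rr}}{\mathcal D^2}+\frac{(2r\mathcal A+\frac12r^2\mathcal A_r)\mathcal D_r}{\mathcal D^3}.
$$
In [2] the potential is $W=0$ for $|s|\le1$, and for $|s|=2$ it is
$$
W=-4r^2\Phi_{11}=-1+\frac{\mathcal A-\frac12r^2\mathcal A_{rr}}{\mathcal D^2}+\frac{r^2\mathcal A_r\mathcal D_r}{2\mathcal D^3}.\tag{2.3}
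$$
Until section 5, $W$ is any function analytic in $1/r$. It is the same for $\pm s$ and does not depend on $\omega$ or $\ell$.

We define
$$
u=\int_r^\infty\frac{\mathcal D\,dr}{r^2},\qquad v=\frac1r,\qquad F=\frac{\mathcal A}{r^2},\qquad p=-i\omega,\qquad r_*=-\int\frac{du}{F}.
$$
A prime or $\partial$ denotes $d/du$. Then $v'=1/\mathcal D$, and
$$
\frac{r\mathcal A\mathcal D_r}{\mathcal D^3}=\frac{Fv''}{v},\qquad
\mathcal B=1-\frac{F''}{2}+\frac{3(Fv')'}{v}-\frac{6Fv'^2}{v^2},\qquad
4r^2\Phi_{11}=1+\frac{F''}{2}-\frac{(Fv')'}{v}.\tag{2.4}
$$
For $R_s=v^{2s+1}\psi$, the first term of (2.2) is $v^{2s+1}$ times
$$
F^{-s}(F^{s+1}\psi')'+(2s+1)\Big[(s+1)\frac{F'v'}{v}+\frac{Fv''}{v}-2(s+1)\frac{Fv'^2}{v^2}\Big]\psi .
$$
By (2.4), the explicit $v$-dependence cancels against the $\mathcal D_r$ and $\mathcal B$ terms. Setting $R_s=r^{-2s-1}e^{i\omega r_*}y_s$, we obtain $L_sy_s=0$ with
$$
L_s=F\partial^2+\big[(s+1)F'+2p\big]\partial+\frac{(s+1)(2s+1)}{6}F''+W-\lambda,\qquad
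\lambda=\ell(\ell+1)+\frac{1-s^2}{3}.\tag{2.5}
$$
We expand
$$
F=u^2\Big(1+\sum_{j\ge1}a_ju^j\Big),\qquad W=\sum_{j\ge0}w_ju^j,
$$
and assume $a_1\neq0$. When $\mathcal D=1+O(r^{-2})$ we have $a_1=-2M$, so this means that the mass is nonzero.

We call a map $R\mapsto f_1R+f_2\,dR/dr$ *admissible* if $f_1,f_2$ are holomorphic and single-valued for large finite $|r|$, and the map does not annihilate every solution. No condition is placed on the dependence on $\omega$ and $\ell$. A differential operator of any order with such coefficients takes this form after the radial equation is used.

- A **TS relation** is an admissible map from the solutions of spin $-|s|$ to those of spin $|s|$.
- A **Chandrasekhar transformation** is an admissible map from the solutions of spin $s$ or $-s$ to those of $d^2\chi/dr_*^2+(\omega^2-\mathcal V_\ell)\chi=0$. Here $\mathcal V_\ell$ is independent of $\omega$, and is holomorphic and single-valued for large finite $|r|$.

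In both cases we require the map only for infinitely many $\ell$, and for each of them only on a set of frequencies with an accumulation point.

## 3 Teukolsky–Starobinsky identities with various spins

From now on $s>0$. We look for an operator $\mathcal O$ of order $2s$ such that
$$
L_s\mathcal O=\mathcal OL_{-s}.\tag{3.1}
$$
Define
$$
X_f=f\partial+\tfrac12f',\qquad S=\partial F\partial+U,\qquad U=\tfrac16(2s^2+1)F''+W,\qquad K_\pm=S\pm sX_{F'} .
$$
Then $L_{\pm s}=K_\pm+2p\partial-\lambda$, and (3.1) reads
$$
[S,\mathcal O]+s\{X_{F'},\mathcal O\}+2p[\partial,\mathcal O]=0.\tag{3.2}
$$
We will use $[\partial,X_f]=X_{f'}$ and
$$
\begin{aligned}
[S,X_f]&=\partial(2Ff'-F'f)\partial+\tfrac12(Ff'')'-fU',\\
\{X_g,X_f\}&=2\partial gf\partial+\tfrac12(gf''+g''f+g'f').
\end{aligned}\tag{3.3}
$$
Below, $c_0,\dots,c_3$ are constants.

### 3.1 Spins $\pm1/2$ and $\pm1$

For $s=1/2$ and $W=w_0$, we have $\partial K_-=K_+\partial$, so $\mathcal O=\partial$ satisfies (3.1).

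For $s=1$ and $W=w_0+c_0F$, we have $K_-=F(\partial^2+c_0)+w_0$ and $K_+=(\partial^2+c_0)F+w_0$. Hence $\mathcal O=\partial^2+c_0$ satisfies (3.1). In both cases $F$ is arbitrary.

### 3.2 Spin $\pm3/2$

We take
$$
\mathcal O=\mathcal O_0-2c_1p,\qquad \mathcal O_0=\partial^3+X_T,\qquad T=c_0+3c_1F.\tag{3.4}
$$
The term of order $p$ in (3.2) is $2X_{T'}-6c_1X_{F'}=0$. For the $p$-independent term, the Leibniz rule gives
$$
\partial^3K_--K_+\partial^3=3\partial W'\partial+W'''+\tfrac16F^{(5)}.
$$
Adding the contribution of $X_T$ from (3.3), we find that $\mathcal O_0K_--K_+\mathcal O_0$ equals $\partial\,(3W-2TF)'\,\partial$ plus a function. For $W=w_0+\frac23TF$ the first part vanishes, and the function vanishes when
$$
F^{(5)}+5TF'''+\tfrac{15}2T'F''+\tfrac92T''F'+T'''F+4T(TF)'=0.\tag{3.5}
$$

### 3.3 Spin $\pm2$

We define
$$
\begin{gathered}
T=c_0+3c_1F+10c_2F^2,\qquad Y=F''+TF,\qquad B=-2c_1-8c_2F,\\
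V=c_3-\tfrac12c_1Y+c_2\big[5F'^2-F^2(c_0+4c_1F+15c_2F^2)\big],
\end{gathered}\tag{3.6}
$$
and take $W=w_0+\frac12TF$ and
$$
\mathcal O=\mathcal O_0+pX_B+4c_2p^2,\qquad \mathcal O_0=\partial^4+\partial T\partial+V.\tag{3.7}
$$
The term of order $p^2$ in (3.2) is $2X_{B'}+16c_2X_{F'}=0$. By (3.3), the term of order $p$ vanishes if
$$
2T'+2FB'+3F'B=0,\qquad 2V'=\tfrac12BY'-\tfrac12(FB'')'-(F'B')'.
$$
Both equations follow from (3.6).

It remains to consider $\mathcal O_0K_--K_+\mathcal O_0$. Under formal transposition $\mathcal O_0$ is symmetric and $K_+$ is the transpose of $K_-$. This operator is therefore antisymmetric, and it vanishes when its coefficients of odd order vanish. Its order is at most three, and the contributions are as follows.

| Term of $\mathcal O_0$ | Coefficient of $\partial^3$ | Coefficient of $\partial$ |
|---|---|---|
| $\partial^4$ | $4W'$ | $F^{(5)}+4W'''$ |
| $\partial T\partial$ | $-2(TF)'$ | $T(F'''+2W')-(TF)'''$ |
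| $V$ | $0$ | $-2FV'-4F'V$ |

The coefficients of $\partial^3$ add to zero. Those of $\partial$ add to zero when
$$
Y'''+TY'=2FV'+4F'V.\tag{3.8}
$$

When all $c_i$ vanish, (3.5) and (3.8) say that $F$ is a polynomial of degree at most four, which is the known case. We also regard $c_1=c_2=0$, $100c_3=9c_0^2$ as that case in another coordinate. There $\mathcal O$ is, up to factors, a fourth derivative with respect to $\tan(\sqrt{c_0/10}\,u)$.

### 3.4 Unified statement for the spin $s$

**Theorem.** *Let $s\in\{1/2,1,3/2,2\}$ and $a_1\ne0$. The following statements are equivalent.*

1. *A TS relation exists.*
2. *For infinitely many $\ell$, the radial equations of spins $s$ and $-s$ have the same monodromy trace around $r=\infty$ at every frequency.*
3. *The potential is*
$$
W=w_0+\frac{TF}{s},\tag{3.9}
$$
*where $T$ is a polynomial in $F$ of degree at most $2s-2$, with $T=0$ for $s=1/2$. In addition, $F$ satisfies (3.5) if $s=3/2$, and (3.8) for some $c_3$ if $s=2$.*

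*When they hold, $y_s=\mathcal Oy_{-s}$ is a TS relation of order $2s$. The existence of a Chandrasekhar transformation implies all three statements.*

The calculations above prove $3\Rightarrow1$, once we check that $\mathcal O$ does not annihilate every solution. Its kernel has dimension $2s$ and does not depend on $\lambda$. Solutions with different $\lambda$ are linearly independent. Hence at a given $p$, the map is injective for all but at most $2s$ values of $\ell$, and it remains nonzero for nearby $p$.

For the converse we need to know which Taylor coefficients are free in statement 3. Equations (3.5) and (3.8) are regular fifth-order equations. Each has a unique analytic solution with $F(0)=F'(0)=0$, $F''(0)=2$ and prescribed $a_1,a_2$.

By (3.9), the coefficients $w_2$, $w_4$, $w_6$ are linear in $c_0$, $c_1$, $c_2$ respectively, with nonzero slopes. For $s=2$, the derivative of (3.8) at $u=0$ gives
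$$
720a_4=8c_3+(\text{a function of }a_1,a_2,c_0,c_1).
$$
We can therefore solve for the constants in the order $c_0,c_1,c_3,c_2$. Thus the following data can be prescribed arbitrarily:
$$
\begin{array}{ll}
s=1/2:\quad F,\ w_0; & s=1:\quad F,\ w_0,w_2;\\[2pt]
s=3/2:\quad a_1,a_2,\ w_0,w_2,w_4;\qquad & s=2:\quad a_1,a_2,a_4,\ w_0,w_2,w_4,w_6.
\end{array}\tag{3.10}
$$

## 4 Completeness of the classification

### 4.1 Monodromy at infinity

The Wronskian of (2.5) is proportional to $F^{-s-1}\exp(-2p\int du/F)$, and $1/F$ has residue $-a_1$ at $u=0$. The Floquet exponents of $y_s$ at $u=0$ can therefore be written as
$$
\pm\nu+a_1p-s-\tfrac12.\tag{4.1}
$$
The monodromy of $R_s$ then has eigenvalues $(-1)^{2s+1}e^{\pm2\pi i\nu}$. The function
$$
\Theta_s(p,\lambda)=2\cos2\pi\nu
$$
is entire, because the coefficients of (2.5) are entire in $p$ and $\lambda$. The transpose of $L_s(-p)$ is $L_{-s}(p)$, and transposition inverts the monodromy eigenvalues. Hence
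$$
\Theta_{-s}(p,\lambda)=\Theta_s(-p,\lambda),\tag{4.2}
$$
and statement 2 says that $\Theta_s$ is even in $p$ for infinitely many $\ell$.

An admissible map is nonzero and commutes with analytic continuation around infinity. The two monodromy matrices that it connects thus have a common eigenvalue. Both have determinant one, so their traces are equal. By analyticity the equality extends to all $p$, which proves $1\Rightarrow2$.

The same argument applies to a Chandrasekhar transformation. The equation for $\chi$ has a monodromy of determinant one, and its trace is an even entire function of $\omega$. So this also implies statement 2. It remains to prove $2\Rightarrow3$.

### 4.2 Low-frequency expansion

On the monomials $e_\xi=u^{\xi-s-1/2}$ we have
$$
L_se_\xi=(\xi^2-J^2)e_\xi+2p\big(\xi-\tfrac12-s\big)e_{\xi-1}+\sum_{j\ge1}\big[a_jP_j(\xi+\tfrac j2)+w_j\big]e_{\xi+j},\tag{4.3}
$$
where
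$$
P_j(\tau)=\tau^2+js\tau+\tfrac1{12}(4s^2-1)(j^2-1),\qquad J^2=\lambda-w_0+\tfrac1{12}(4s^2-1).
$$
For the physical multipoles, $J^2=(\ell+\frac12)^2-w_0$.

When $2J\notin\mathbb Z$, the monodromy eigenvalues at $p=0$ are distinct. The Floquet solution is then analytic in $p$ near zero. It is a series in the $e_{\xi+m}$, $m\in\mathbb Z$, with $\xi=\nu+a_1p$. Since $u=0$ is a regular singular point at $p=0$, each order in $p$ contains only finitely many negative $m$. Ordinary eigenvalue perturbation theory for (4.3) gives
$$
J^2=\nu^2+\sum_{N\ge1}E_N(\nu)\,p^N,\tag{4.4}
$$
with $E_N$ rational in $\nu$.

Each factor $p$ in (4.3) lowers the power of $u$ by one, while $a_j$ and $w_j$ raise it by $j$. Thus $E_N$ is a polynomial in the $a_j,w_j$ with $j\geq1$, homogeneous of weight $N$ when $a_j,w_j$ have weight $j$.

If statement 3 holds, then (3.1) holds for all $\lambda$. In that case $\Theta_s$ is even in $p$ for all $\lambda$, and all $E_N$ with odd $N$ vanish. Statement 2 concerns only the physical multipoles, where $2J$ may be an integer. The next lemma handles this resonance.

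**Lemma.** *Assume statement 2. If $N$ is the smallest odd number with $E_N\not\equiv0$, then $E_N(\nu)$ is unbounded as $\nu\to\infty$.*

*Proof.* Invert (4.4) as $\nu=J+e+o$, where $e$ and $o$ are even and odd power series in $p$ without constant terms. Their coefficients are rational in $J$. The first coefficient of $o$ is $o_N=-E_N(J)/2J$. We have
$$
\Theta_s(p)-\Theta_s(-p)=-4\sin\big(2\pi(J+e)\big)\sin(2\pi o).
$$
By continuity, each order of this identity also holds at all sufficiently large $J$ with $2J\in\mathbb Z$.

Suppose that $2J\notin\mathbb Z$ for infinitely many of the given multipoles. Then the order $p^N$ forces $o_N\equiv0$, a contradiction. So $2J\in\mathbb Z$ for infinitely many of them. If $e$ had a first nonzero coefficient $e_{N'}$, the order $p^{N+N'}$ would force $e_{N'}o_N\equiv0$. Hence $e\equiv0$.

The coefficient of $p^{2N}$ in $\Theta_s$ is then $-4\pi^2o_N^2\cos2\pi J$, and it must be entire in $J$. The cosine has only simple zeros, so $o_N$ has no pole. Thus $o_N$ is a nonzero polynomial, and $E_N=-2Jo_N$ is unbounded. $\square$

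### 4.3 Variation of the expansion coefficients

Let
$$
\Pi_j(\tau)=\prod_{m=0}^{j-1}\Big(\tau-\frac{j-1}2+m\Big),\qquad
D_j(\tau)=\prod_{m=0}^{j}\Big[\nu^2-\Big(\tau-\frac j2+m\Big)^2\Big].
$$
Consider first the triangular operator given by the first two terms of (4.3). Add the perturbation $e_\xi\mapsto q(\xi+j/2)e_{\xi+j}$, with $q$ a polynomial.

The first-order change of $J^2$ is a sum over closed paths through $\xi=\nu$, each with one step up by $j$ and $j$ steps down by one. A path with midpoint $\tau$ has weight $(2p)^j\Pi_j(\tau-s)q(\tau)$. The change is therefore $(2p)^j\mathcal I_j[\Pi_j(\tau-s)q]$, where
$$
\mathcal I_j[f]=\sum_{i=0}^j\frac{f(\nu+\frac j2-i)}{\prod_{0\le m\le j,\ m\ne i}\big[\nu^2-(\nu+m-i)^2\big]}
=\frac{\nu}{\pi}\int_{-\infty}^{\infty}\frac{f(\mathrm i y)}{D_j(\mathrm i y)}\,dy .\tag{4.5}
$$
The second form follows from the residue theorem when $\nu$ is large and $\deg f\le2j$.

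Since $D_j$ is even, $\mathcal I_j$ annihilates the odd part of $f$. Rescaling $y$ by $\nu$ shows that $\mathcal I_j[\tau^{2n}]$ behaves as a nonzero multiple of $\nu^{2n-2j}$ for $n\le j$. We conclude:

> **(A)** If $\deg f\le2j$, then $\mathcal I_j[f]$ is bounded as $\nu\to\infty$. It vanishes identically only if $f$ is odd.

We also have $1/D_{N-1}(\tau+\frac12)-1/D_{N-1}(\tau-\frac12)=2N\tau/D_N(\tau)$. Shifting the contour in (4.5) gives, for $\deg f\le2N-2$,
$$
\mathcal I_{N-1}\big[f(\tau+\tfrac12)-f(\tau-\tfrac12)\big]=-2N\,\mathcal I_N[\tau f].\tag{4.6}
$$

Now compare two pairs $(F,W)$ and $(\tilde F,\tilde W)$, and write $\delta$ for the difference of their coefficients. Let $N\ge3$ be odd. Suppose that the pairs agree up to weight $N-2$ and that $w_1=0$. By homogeneity, $E_N-\tilde E_N$ is a linear combination of
$$
\delta a_N,\qquad\delta w_N,\qquad a_1\delta a_{N-1},\qquad a_1\delta w_{N-1}.
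$$
We can thus compute it by perturbing $F=u^2+a_1u^3$, $W=w_0$, to first order in $a_1$.

To remove $a_1$ from the unperturbed operator, we conjugate by $1+a_1Z$, where
$$
Ze_\xi=\tfrac12\big(\xi+\tfrac12+s\big)e_{\xi+1}.
$$
The commutator of $Z$ with the diagonal part cancels the term $a_1P_1$ in (4.3). Also $[Z,2p\partial]e_\xi=-2p\xi e_\xi$. Up to $O(a_1^2)$, the operator is again triangular, with $\xi^2$ replaced by $(\xi-a_1p)^2$.

For $\xi=\nu+a_1p+m$, the denominators in (4.5) are therefore unchanged, while the path weights are evaluated at $\tau+a_1p$. The perturbation now has a step $N-1$ and a step $N$, with polynomials
$$
\begin{aligned}
q_0&=\delta a_{N-1}P_{N-1}+\delta w_{N-1},\\
q&=\delta a_NP_N+\delta w_N+\frac{a_1}{2}\Big[\big(\tau+s+\tfrac{N-1}2\big)q_0(\tau-\tfrac12)-\big(\tau+s-\tfrac{N-1}2\big)q_0(\tau+\tfrac12)\Big].
\end{aligned}\tag{4.7}
$$
The bracket comes from the commutator with $Z$, and its degree does not exceed that of $q_0$. With $\Lambda=\Pi_{N-1}(\tau-s)q_0$, we obtain
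$$
E_N-\tilde E_N=2^N\mathcal I_N[\Pi_N(\tau-s)q]+2^{N-1}a_1\,\mathcal I_{N-1}\Big[\frac{d\Lambda}{d\tau}\Big].
$$

There is a unique polynomial $\rho$, of the same degree as $q_0$, such that
$$
\Gamma=\Pi_N(\tau-s)\rho(\tau)\qquad\text{satisfies}\qquad\Gamma(\tau+\tfrac12)-\Gamma(\tau-\tfrac12)=\Lambda(\tau).
$$
Indeed, this equation reads
$$
\big(\tau-s+\tfrac N2\big)\rho(\tau+\tfrac12)-\big(\tau-s-\tfrac N2\big)\rho(\tau-\tfrac12)=q_0,
$$
which is a triangular system with diagonal entries $N,N+1,N+2$. Applying (4.6) to $f=d\Gamma/d\tau$, we arrive at
$$
E_N-\tilde E_N=2^N\,\mathcal I_N\Big[\Pi_N(\tau-s)q-Na_1\tau\frac{d\Gamma}{d\tau}\Big].\tag{4.8}
$$
The polynomial in the bracket has degree at most $N+2\le2N$, so (A) applies.

### 4.4 End of the proof

Assume statement 2 for $(F,W)$. Let $(\tilde F,\tilde W)$ satisfy statement 3 and have the same data (3.10). Then $\tilde w_1=0$, and $\tilde E_N=0$ for odd $N$.

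At weight one,
$$
E_1=E_1-\tilde E_1=2w_1\,\mathcal I_1[\tau-s]=-\frac{4sw_1}{4\nu^2-1}.
$$
This is bounded, so the lemma gives $w_1=0$.

Now let $N\ge3$ be odd, and suppose that the two pairs agree up to weight $N-2$. The odd coefficients below $E_N$ then vanish, and $E_N$ is bounded by (4.8). The lemma gives $E_N\equiv0$. By (A), the even part of the bracket in (4.8) vanishes:
$$
G[q]=Na_1\,\tau\,\frac{d}{d\tau}G[\rho],\qquad G[f]:=\Pi_N(\tau-s)f(\tau)-\Pi_N(\tau+s)f(-\tau).\tag{4.9}
$$
We need two properties of the even polynomials $G[f]$.

**(B)** *If $G[q]=0$ then $q=0$, and likewise for $\rho$.* The largest $\min(N,2s)$ zeros of $\Pi_N(\tau-s)$ are not zeros of $\Pi_N(\tau+s)$. If $G[f]=0$, they must be zeros of $f(-\tau)$. For $s\ge3/2$ there are at least three of them, and $q,\rho$ have degree at most two. For $s\le1$ we have $\tilde F=F$, so $q$ and $\rho$ are constants.

**(C)** *The degree of $G[\rho]$ is at most $N-1$, and at most $N-3$ if $\delta w_{N-1}=0$.* Since $G[\rho]=\Gamma(\tau)+\Gamma(-\tau)$, its central difference is $\Lambda(\tau)-\Lambda(-\tau)$. Put $j=N-1$, which is even. The odd part of $\Pi_j(\tau-s)$ has degree $j-1$. In $\Pi_j(\tau-s)P_j(\tau)$, the coefficient of $\tau^{j+1}$ is $js-js=0$. Using $\Pi_j(z)=z^j-\frac1{24}j(j^2-1)z^{j-2}+\cdots$, the coefficient of $\tau^{j-1}$ is
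$$
s^3\Big[j\binom j2-\binom j3-\frac{j(j^2-1)}3\Big]+s\Big[\frac{j(j^2-1)}{12}-\frac{2j(j^2-1)}{24}\Big]=0.
$$
The odd part of this product thus has degree at most $j-3$, and (C) follows.

We now show that $q_0=0$. For $N<4s-1$ this is part of the choice (3.10).

For $N\ge4s-1$, the polynomials $\Pi_N(\tau\pm s)$ have $N-2s$ common zeros. Both $G[q]$ and $G[\rho]$ vanish at each of them. Since $a_1\ne0$, equation (4.9) shows that every nonzero common zero is at least a double zero of $G[\rho]$. The same holds for $\tau=0$ when it occurs, because $G[\rho]$ is even. Hence $G[\rho]$ has at least $2N-4s$ zeros, counted with multiplicity.

- If $N>4s-1$, this number exceeds $N-1$.
- If $N=4s-1$, it exceeds $N-3$, and $\delta w_{N-1}=\delta w_{4s-2}=0$ by (3.10).

In both cases (C) gives $G[\rho]=0$. Then (B) gives $\rho=0$, and so $q_0=0$.

With $q_0=0$, equation (4.9) becomes $G[q]=0$, and (B) gives $q=0$. By (4.7), the two pairs agree at the weights $N-1$ and $N$. By induction they have the same Taylor series, so $(F,W)=(\tilde F,\tilde W)$. This completes the proof of the theorem. $\square$

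## 5 Application to the gravitational-wave equations

### 5.1 General backgrounds

We now take $s=2$ and the potential (2.3), for which $w_0=0$. By (2.4), the function $v=1/r$ satisfies
$$
(Fv')'=\big(1+\tfrac12F''+W\big)v .
$$
The exponents at $u=0$ are $1$ and $-2$, so there is a unique analytic solution $v=u+O(u^2)$. It determines $\mathcal A=F/v^2$ and $\mathcal D=1/v'$. Consequently, *the backgrounds on which the spin-2 equation of [2] has a TS relation form exactly a six-parameter family near infinity*. It is labelled by $a_1\neq0$, $a_2$ and $c_0,\dots,c_3$.

Evaluating (3.8) and expanding (3.9) at $u=0$ gives the first necessary conditions:
$$
w_1=0,\qquad w_3=a_1w_2,\qquad 5a_3=-a_1w_2.\tag{5.1}
$$
Write
$$
\mathcal A=1-\frac{2M}r+\frac{A_2}{r^2}+\frac{A_3}{r^3}+\cdots,\qquad
\mathcal D=1+\frac{d_1}r+\frac{d_2}{r^2}+\frac{d_3}{r^3}+\cdots .
$$
Then $w_1=-2d_1$. For $d_1=0$ we find
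$$
w_2=-2(A_2+d_2),\qquad w_3=-5A_3-2d_3-2Md_2,\qquad a_3=A_3-\tfrac12d_3+2Md_2 .
$$
The conditions (5.1) become
$$
d_1=0,\qquad 9d_3=16Md_2,\qquad 5A_3+4MA_2+2d_3+6Md_2=0.\tag{5.2}
$$

The Reissner–Nordström metric with $MQ\neq0$ violates the last condition.

The EOB metric at third post-Newtonian order [1] has $d_2=-3\eta M^2$ and $d_3=(3\eta-26)\eta M^3$, where $\eta$ is the symmetric mass ratio. Hence
$$
9d_3-16Md_2=(27\eta-186)\eta M^3\neq0\qquad\text{for }0<\eta\le\tfrac14 .
$$
The metric at second post-Newtonian order, where $d_3=0$, fails as well. On these backgrounds there is neither a TS relation nor a Chandrasekhar transformation.

### 5.2 The case $\mathcal D=1$

Here $u=1/r$. With $H=F'/u$, the potential (2.3) is $W=H-1-\frac12F''$. The condition (3.9) becomes $Y=2H-2$. Since $F''=H+uH'$, this gives
$$
uH'=H-2-TF,\qquad H''=-\Big(T+F\frac{dT}{dF}\Big)H.\tag{5.3}
$$
Multiplying (3.8) by $F$ and integrating from $u=0$, we obtain
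$$
FY''-F'Y'+\tfrac12Y^2-2F^2V=2 .
$$
Substituting $Y=2H-2$ and (5.3) reduces this to $V=-H\,dT/dF$. Comparison with (3.6) gives
$$
c_3+c_1+2c_1H+c_2\big[20FH+5F'^2-F^2(c_0+4c_1F+15c_2F^2)\big]=0 .
$$
We have $H=2-6Mu+O(u^2)$ with $M\ne0$. The order $u$ gives $c_1=0$, the order $u^2$ then gives $c_2=0$, and finally $c_3=0$.

Writing $c_0=k^2$, we find $H=2\cos ku-(6M/k)\sin ku$. Integrating $F'=uH$ gives
$$
\boxed{\ \mathcal A=\frac{2r^2}{k^2}\Big(\cos\frac kr+\frac kr\sin\frac kr-1\Big)-\frac{6Mr^2}{k^3}\Big(\sin\frac kr-\frac kr\cos\frac kr\Big)\ }\tag{5.4}
$$
where $k^2$ can have either sign. Conversely, (5.4) satisfies (5.3) and (3.8) with $c_1=c_2=c_3=0$. Its TS operator is $\mathcal O=\partial^2(\partial^2+k^2)$.

The expansion of (5.4) is
$$
\mathcal A=1-\frac{2M}r-\frac{k^2}{4r^2}+\frac{Mk^2}{5r^3}+\cdots .
$$
For $M>0$ and small $k^2/M^2$, the simple zero near $r=2M$ persists, so this is a deformed Schwarzschild black hole. For $k\ne0$ it is transcendental. Thus the Schwarzschild metric is the only allowed background with $\mathcal D=1$ and $\mathcal A$ algebraic in $r$.

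### 5.3 Chandrasekhar transformation

We construct the transformation for all solutions of (3.8) with $c_1=c_2=c_3=0$, following the pattern of the vacuum case [9]. Write
$$
L_{-2}=F\partial^2+(2p-F')\partial-h,\qquad h=\lambda-\tfrac12F''-W .
$$
Since $h'=-\frac12Y'$, equation (3.8) says $h'''+c_0h'=0$. Therefore
$$
\beta^2=h'^2-2hh''-c_0h^2
$$
is constant. For either sign of $\beta$, the function $b=(\beta-h')/h$ satisfies
$$
(h'+bh)'=0,\qquad b'=\tfrac12(b^2+c_0).\tag{5.5}
$$
We claim that
$$
\big[F\partial^2+(F'+2p)\partial-F''-h-(Fb)'\big](\partial^2+b\partial)=(\partial^2+b\partial+b')L_{-2}.\tag{5.6}
$$
The terms containing $p$ agree identically, and so do the remaining coefficients of $\partial^4,\partial^3,\partial^2$. The terms without derivatives agree by the first equation in (5.5). The coefficients of $\partial$ agree if
$$
Fb''+2F'b'-b(Fb)'=c_0F',
$$
which follows from the second equation in (5.5).

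Hence $\chi=e^{i\omega r_*}(y_{-2}''+b\,y_{-2}')$ satisfies
$$
\frac{d^2\chi}{dr_*^2}+(\omega^2-\mathcal V_\ell)\chi=0,\qquad \mathcal V_\ell=F\big[F''+h+(Fb)'\big].\tag{5.7}
$$
The map is not zero: $\partial^2+b\partial$ annihilates the constants, which do not solve $L_{-2}y=0$.

On the background (5.4) we have
$$
h=\ell(\ell+1)-H,\qquad \beta^2=36M^2-k^2(\ell-1)(\ell+2)(\ell^2+\ell+2).
$$
For $k=0$, the choices $\beta=6M$ and $\beta=-6M$ give the Regge–Wheeler and the Zerilli potentials.

Together with the theorem, this settles the case $\mathcal D=1$. *The spin-2 equation of [2] has a TS relation if and only if it has a Chandrasekhar transformation, and this happens if and only if $\mathcal A$ is given by (5.4).*

### 5.4 Dependence on the potential

Since the spin-2 equation depends on the gauge [2], one may ask whether another potential can restore the relations. Equation (3.8) restricts $F$ itself, so in general it cannot.

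As an example, let $F$ be a polynomial, whose degree is at least three because $a_1\ne0$. We compare the terms of highest degree on the two sides of (3.8).

- If $c_2\ne0$, they are $300c_2^2F^4F'$ and $-180c_2^2F^4F'$. Hence $c_2=0$.
- If $c_1\ne0$, they are then $18c_1^2F^2F'$ and $-12c_1^2F^2F'$. Hence $c_1=0$.

The remaining equation is $F^{(5)}+2c_0F'''+(c_0^2-4c_3)F'=0$. It forces $c_0=c_3=0$ and $\deg F\le4$.

Thus, if $\mathcal D=1$ and $\mathcal A$ is a polynomial in $1/r$ of degree three or more, no potential $W$ gives either relation. For the Reissner–Nordström metric only a constant $W$ does. This amounts to deleting the $\Phi_{11}$ term, which gives the Dudley–Finley equation [15].

## 6 Summary and discussion

We have classified the Teukolsky-like equations of spin $1/2\le|s|\le2$ that admit a TS relation. The potential must be a polynomial in $\mathcal A/r^2$ of degree less than $2|s|$. For $|s|=3/2$ and $2$, the metric must also satisfy an explicit fifth-order equation. Allowing a higher order, or an arbitrary dependence on $\omega$ and $\ell$, produces no further cases.

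For the gravitational-wave equation of [2], the TS relation survives exactly on a six-parameter family. Outside this family, the homogeneous equation cannot be brought by an admissible map to any Regge–Wheeler-type equation with a frequency-independent potential. This does not contradict the inhomogeneous equation of [2], whose source contains the perturbed Ricci tensor. It shows that dropping this source is in general not equivalent to using a Regge–Wheeler-type equation.

The result has the following limits.

- The proof of necessity uses analyticity in $1/r$ and $a_1\neq0$. The second assumption cannot be removed: if $F$ and $W$ are even, the reflection $u\to-u$ already gives statement 2.
- The theorem covers changes of the potential. It does not cover gauges that also change the derivative terms, such as the second one discussed in section 4 of [2].
- For the Chandrasekhar transformation we have proved necessity in all cases. We have proved sufficiency only for $s=2$ with $c_1=c_2=c_3=0$, which includes every allowed $\mathcal D=1$ background of [2]. Sufficiency for $|s|\le1$ and $W=0$ was shown in [4]. We have not settled the remaining members of the families.
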